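\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[The parameterized Galois group in order two]{A short computation of the
Galois group of a parameterized linear differential equation of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dreyfus's description of the parameterized differential
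Galois group of $y''=ry$, for any number of parameters. It assumes no
classification theorem for differential algebraic groups and makes no use of
integrable systems. We also correct the published formulas for two of the groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider the equation
$$y''=ry,$$
where $r$ is a rational function of $z$ over an algebraically closed field $C$ of
characteristic zero. Its differential Galois group $H$ is an algebraic subgroup of
$\SL_2(C)$. The function $e^{\int f}$ is a solution exactly when $f$ satisfies the
Riccati equation $f'+f^2=r$, and Kovacic's algorithm \cite{Kov} distinguishes four
cases:
\begin{enumerate}
\item The Riccati equation has a solution in $C(z)$.
\item It has a solution of degree two over $C(z)$.
\item The group $H$ is finite.
\item The group $H$ is all of $\SL_2(C)$.
\end{enumerate}

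When $r$ depends on parameters, $C$ carries derivations
$\partial_1,\dots,\partial_n$, and the theory of Cassidy and Singer \cite{CS}
provides a Zariski dense subgroup $G$ of $H$, defined by differential equations.
Dreyfus determined $G$ in each of the four cases (\cite{Dr}, Theorem~2.10). His
proof quotes three classification theorems of Cassidy \cite{C72}, on the
differential algebraic subgroups of the additive group, those of the
multiplicative group, and the Zariski dense ones of $\SL_2$. In the fourth case it
also quotes the integrability criterion of \cite{CS}, for a commuting basis of
derivations, and must then remove the integrability conditions between pairs of
parameters. Arreche \cite{Ar12,Ar14a,Ar14b} completed and extended the resulting
algorithm, again starting from Cassidy's classification. Gorchinskiy and
Ovchinnikov \cite{GO} removed the extra integrability conditions for systems of
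any order. Bl\'azquez Sanz, Casale and D\'iaz Arboleda \cite{BCD} treated the
analogue of the fourth case for all simple groups, using jet bundles and theorems
of Kiso and Cassidy.

The purpose of this paper is to give a proof which needs only the Galois
correspondence, Kovacic's four cases and textbook algebra. Three arguments make it
short.
\begin{itemize}
\item In the first case, the unipotent part of $G$ is a vector space over a field
containing the diagonal entries. One commutator then gives the shape of $G$.
\item In the fourth case, the truncated Taylor expansions of the elements of $G$
are dense in an ordinary algebraic group. A dimension count in its Lie algebra
identifies this group, and hence $G$.
\item Dreyfus's third order equation for a derivation $\partial$ has the explicit
solution $y_1\partial y_2-y_2\partial y_1$. His criterion follows by letting the
diagonal matrices act on it.
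\end{itemize}

We prove everything we need about differential algebraic groups, but these
statements are not new. Lemma~\ref{abelian} and Proposition~\ref{dense} are due to
Cassidy (\cite{C72}, Propositions 11, 31 and 42), and Lemma~\ref{ring} to Sit (see
\cite{Kol85}, Chapter~0, Proposition~13). Several devices are also borrowed.
Passing to jets is standard; see \cite{Bu,BCD}. Decomposing a Lie algebra into
root spaces is the classical approach to dense subgroups \cite{C72,C89}, and
similar Lie algebra methods are used for subgroups of $\SL_2$ over local rings
\cite{Pi,CLM}. The commutator in the first case comes from \cite{Sit,Dr}, and the
role played there by the derivations that kill the diagonal entries is studied in
\cite{Ar14a}. Finally, $y_1\partial y_2-y_2\partial y_1$ is an entry of the matrix
$(\partial U)U^{-1}$ attached in \cite{CS} to a fundamental solution $U$.

The first section lists the results that we quote. The second treats the four
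cases in turn and collects the answers in Theorem~\ref{main}. Two formulas of
\cite{Dr} are not correct as printed, and Remark~\ref{corr} explains how our
statement repairs them. The third section contains examples.

\section{Background on parameterized Galois theory}\label{sec1}

Let $C$ be a field of characteristic zero, differentially closed with respect to a
set $\Delta=\{\partial_1,\dots,\partial_n\}$ of commuting derivations. The
universal fields used in \cite{Dr} are of this kind. In particular $C$ is
algebraically closed, so that conjugacy under $\GL_2(C)$ and under $\SL_2(C)$ are
the same thing. Put $\bD=C\partial_1\oplus\dots\oplus C\partial_n$. For a subspace
$\DD$ of $\bD$, let $C^{\DD}$ be the subfield of elements killed by $\DD$, and put
$k=C^{\bD}$. Let $\cP_s$ be the space of homogeneous linear $\Delta$-polynomials
in $s$ variables over $C$. We regard the elements of $\cP_1$ as differential
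operators. A set is \emph{closed} if it is defined by $\Delta$-polynomial
equations over $C$. Finitely many equations always suffice, by the
Ritt--Raudenbush theorem (\cite{Kol73}, Chapter~III).

Let $K=C(z)$, with $\partial_iz=0$, and write $y'$ for $\partial_zy$. Fix $r\in K$.
A parameterized Picard--Vessiot extension for
\begin{equation}\label{eq}
y''=ry
\end{equation}
is a $(\partial_z,\Delta)$-field $\cK$, generated over $K$ by two $C$-independent
solutions, whose field of $\partial_z$-constants is $C$. Let $V\subset\cK$ be the
space of solutions, and $G$ the group of $(\partial_z,\Delta)$-automorphisms of
$\cK$ over $K$. Given a basis $(y_1,y_2)$ of $V$, we identify $\s\in G$ with the
matrix $T$ such that $(\s y_1,\s y_2)=(y_1,y_2)T$. Since $\s$ fixes the Wronskian
$y_1y_2'-y_2y_1'\in C^*$, we have $\det T=1$. Let $H$ be the usual differential
Galois group, written in the same basis. We quote the following facts.

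\begin{itemize}
\item[(A)] (\cite{CS}, Theorem 3.5 and Proposition 3.6.) The extension $\cK$
exists and is unique up to isomorphism. The group $G$ is closed, and is Zariski
dense in $H$. If $K\subset E\subset\cK$ is a $(\partial_z,\Delta)$-field and $G_E$
is the subgroup fixing $E$ pointwise, then the fixed field of $G_E$ is $E$.
\item[(B)] (\cite{Kov}, \S1; see also \cite{VdPS}, Chapter~4.) At least one of the
four cases of the introduction occurs. The fourth occurs if and only if
\eqref{eq} has no nonzero Liouvillian solution.
\item[(C)] (Linear algebraic groups over $C$; see \cite{Hu}.) The image of a
morphism is an algebraic subgroup, whose Lie algebra is the image of the Lie
algebra. Unipotent groups are connected. A connected algebraic subgroup is
determined by its Lie algebra. The algebraic subgroups of $(C^s,+)$ are the vector
subspaces. By the Jordan decomposition, those of $C^*\times C^s$ are the products
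of $C^*$, or of a finite group of roots of unity, with a vector subspace.
\end{itemize}

Let $f$ be a solution of the Riccati equation which is algebraic over $K$. We view
it in an algebraic closure of $\cK$, whose field of $\partial_z$-constants is still
$C$. The linear map $y\mapsto y'-fy$ sends $V$ into the space of solutions of
$u'=-fu$, which has dimension at most one. So there is a nonzero $g\in V$ with
$g'=fg$, and we write $g=e^{\int f}$. In particular $K(f)$ lies in $\cK$. Being
algebraic over $K$, it is stable under all the derivations.

\section{Determination of the Galois group}\label{sec2}

Let $X$ be a closed subgroup of $C$, $C^*$ or $\SL_2(C)$, defined by equations of
order at most $N$. Let $\varphi$ be a homomorphism from the ambient group to a
linear algebraic group, such that the derivatives of order at most $N$ of the
entries of $x$ are polynomial functions of $\varphi(x)$. The equations of $X$ then
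become polynomials vanishing on $\varphi(X)$. Therefore
\begin{equation}\label{jet}
X=\varphi^{-1}(\Gamma),\quad\text{where the algebraic group $\Gamma$ is the Zariski
closure of }\varphi(X).
\end{equation}
For $x\neq0$, we put $\ell x=(\partial_1x/x,\dots,\partial_nx/x)$.

\begin{lem}\label{abelian}
A closed subgroup of $(C,+)$ is defined by equations $P(a)=0$ with $P\in\cP_1$. A
closed subgroup of $C^*$ is defined by equations of the forms $m^q=1$ with
$q\geq1$, and $P(\ell m)=0$ with $P\in\cP_n$.
\end{lem}

\begin{proof}
Apply \eqref{jet} to $\varphi(a)=(\partial^\alpha a)_{|\alpha|\leq N}$ and to
$\varphi(m)=\big(m,(\partial^\alpha\ell m)_{|\alpha|<N}\big)$. The possible groups
$\Gamma$ are listed at the end of (C).
\end{proof}

The next lemma serves in both the first and the fourth case.

\begin{lem}\label{ring}
Let $F\ni1$ be a subring of $C$ which is the zero set of a subset of $\cP_1$, and
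let $\DD=\{\partial\in\bD\mid\partial F=0\}$. Then $F=C^{\DD}$.
\end{lem}

\begin{proof}
Each $x\in F$ gives a linear form $\partial\mapsto\partial x$ on $\bD$. Choose
$x_1,\dots,x_p\in F$ giving a basis of the span of these forms. Choose a basis
$\delta_1,\dots,\delta_n$ of $\bD$ such that $\delta_ix_j$ is $1$ for $i=j$ and $0$
otherwise. Then $\delta_{p+1},\dots,\delta_n\in\DD$. Operators commute modulo
operators of lower order, so the ordered monomials
$\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}$ span $\cP_1$ over $C$.

Let $P=\sum c_\alpha\delta^\alpha$ vanish on $F$. The monomials involving some
$\delta_i$ with $i>p$ end with an element of $\DD$, so they kill
$C^{\DD}\supset F$. The sum $P_0$ of the other terms thus vanishes on $F$. If $P_0$
had a nonzero coefficient $c_\beta$, then taking $|\beta|$ minimal would give
$P_0(x_1^{\beta_1}\cdots x_p^{\beta_p})=\beta!\,c_\beta\neq0$. Hence $P_0=0$, and
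$C^{\DD}$ satisfies all the equations of $F$.
\end{proof}

\subsection{}
Suppose that the Riccati equation has a solution $f\in K$, and let $g=e^{\int f}$.
Complete $g$ to a basis $(g,gh)$ of $V$ with Wronskian $1$, which means that
$h'=g^{-2}$. For $\s\in G$, the elements $\s g$ and $g$ have the same logarithmic
derivative $f$, so $\s g/g\in C^*$. The elements of $G$ are therefore of the form
$$[m,a]=\begin{pmatrix}m&a\\0&m^{-1}\end{pmatrix}.$$
Put $M=\{\s g/g\mid\s\in G\}$ and $A=\{a\mid[1,a]\in G\}$. These groups do not
change when an element of $C$ is added to $h$. Let $K\langle g\rangle$ be the
$(\partial_z,\Delta)$-field generated by $g$ over $K$.

\begin{propo}\label{borel}
For a suitable choice of $h$, we have $G=\{[m,a]\mid m\in M,\ a\in A\}$. An
operator $P\in\cP_1$ vanishes on $A$ if and only if $P(h)\in K\langle g\rangle$,
and these operators define $A$.
\end{propo}

\begin{proof}
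The group $G_{K\langle g\rangle}$ consists of the $[1,a]$ with $a\in A$, and
$[1,a]$ sends $P(h)$ to $P(h)+P(a)$. As $A$ is closed, the second assertion follows
from (A) and Lemma~\ref{abelian}.

The ring $F=\{c\in C\mid cA\subset A\}$ is defined by the linear equations
$P(ac)=0$, where $a\in A$ and $P$ vanishes on $A$. By Lemma~\ref{ring}, it is a
field of the form $C^{\DD}$. Conjugation by $[m,a]$ sends $[1,c]$ to $[1,m^2c]$.
So for $m\in M$ the derivations of $\DD$ kill $m^2$, and hence kill $m$. Thus $A$
is a vector space over a field $F$ containing $M$.

If $M\subset\{\pm1\}$, then every $[m,a]\in G$ satisfies $[m,a]^2=[1,2ma]$.
Otherwise some $\gamma\in G$ has distinct eigenvalues, and by adding an element of
$C$ to $h$ we arrange that $\gamma=[\lambda,0]$, with $\lambda^2\neq1$. Then every
$[m,a]\in G$ satisfies
$$\gamma\,[m,a]\,\gamma^{-1}[m,a]^{-1}=[1,(\lambda^2-1)ma].$$
In both situations $A$ contains the product of $a$ with an element of $F^*$, so
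$a\in A$. Finally $[m,a][1,c]=[m,a+mc]$, and $a+mc$ runs through $A$ when $c$ does.
\end{proof}

When $g$ is rational, the answer is explicit (compare \cite{CS}, Example~7.1).
Write $g^{-2}=u'+\sum_jc_j/(z-z_j)$, with $u\in K$, $c_j\in C$ and distinct
$z_j\in C$. The second solution is then $g\cdot\big(u+\sum_jc_j\log(z-z_j)\big)$.

\begin{propo}\label{rational}
If $g\in K$, then $M=\{1\}$ and $A=\sum_jkc_j$.
\end{propo}

\begin{proof}
Clearly $M=\{1\}$. We have $P(h)\in K$ if and only if $P(g^{-2})\in\partial_zK$.
Modulo $\partial_zK$ we have
$\partial_i\big(c/(z-z_j)\big)\equiv(\partial_ic)/(z-z_j)$, and so
$P(g^{-2})\equiv\sum_jP(c_j)/(z-z_j)$. Hence $A$ is defined by the operators that
kill every $c_j$, and it contains $\sum_jkc_j$. Conversely, for $a\in A$, the
linear form $P\mapsto P(a)$ on $\cP_1$ vanishes on the common kernel of the forms
$P\mapsto P(c_j)$. Thus $P(a)=\sum\lambda_jP(c_j)$ for all $P$, where
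$\lambda_j\in C$ and the sum is over an independent subfamily of these forms.
Applying $\partial_i$ and comparing with the identity for $\partial_iP$ gives
$\partial_i\lambda_j=0$. So $a=\sum\lambda_jc_j$ with $\lambda_j\in k$.
\end{proof}

\subsection{}
Suppose that the Riccati equation has a solution $f$ of degree two over $K$. Let
$g=e^{\int f}$ and $M=\{\s g/g\mid\s\in G_{K(f)}\}\subset C^*$.

\begin{propo}\label{dihedral}
In a suitable basis,
\begin{equation}\label{dih}
G=\left\{\begin{pmatrix}m&0\\0&m^{-1}\end{pmatrix},\
\begin{pmatrix}0&m^{-1}\\-m&0\end{pmatrix}\ \middle|\ m\in M\right\}.
\end{equation}
The equation $m^q=1$ holds on $M$ if and only if $g^q\in K(f)$. For $P\in\cP_n$,
the equation $P(\ell m)=0$ holds on $M$ if and only if $P(\ell g)\in K(f)$. These
equations define $M$.
\end{propo}

\begin{proof}
By (A), some $\tau\in G$ exchanges $f$ with its conjugate, and
$G=G_{K(f)}\cup\tau G_{K(f)}$. The logarithmic derivatives of $g$ and $\tau g$ are
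$f$ and $\tau f$, so $(g,\tau g)$ is a basis of $V$ in which $G_{K(f)}$ is diagonal
and $\tau$ is antidiagonal. Since $\det\tau=1$, we get
$\tau=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Its square shows
that $-1\in M$, and \eqref{dih} follows. In particular $M$ is closed. The element
$\diag(m,m^{-1})$ sends $g^q$ to $m^qg^q$, and $P(\ell g)$ to
$P(\ell g)+P(\ell m)$. We conclude by (A) and Lemma~\ref{abelian}.
\end{proof}

\subsection{}\label{finite}
By (A), $H$ is the Zariski closure of $G$. If either group is finite, then $G$ is
Zariski closed, and $G=H$.

\subsection{}
Suppose now that $H=\SL_2(C)$, so that $G$ is Zariski dense in $\SL_2(C)$.

\begin{propo}\label{dense}
In a suitable basis, $G=\SL_2(F)$, where $F\ni1$ is a subring of $C$ which is the
zero set of a subset of $\cP_1$.
\end{propo}

\begin{proof}
By density, some $\gamma\in G$ has trace different from $0$ and $\pm2$. Choose a
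basis in which $\gamma=\diag(\lambda,\lambda^{-1})$. Then $\lambda^2$, $1$ and
$\lambda^{-2}$ are distinct. By density again, some element of $G$ has a nonzero
upper right entry. We rescale one basis vector to make this entry equal to $1$.

Let $N$ bound the orders of a set of equations for $G$. Consider the finite
dimensional local $C$-algebra $R$ and the Taylor map $J$ given by
$$R=C[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_1,\dots,\varepsilon_n)^{N+1},
\qquad J:C\to R,\quad
J(c)=\sum_{|\alpha|\leq N}\frac{\partial^\alpha c}{\alpha!}\,\varepsilon^\alpha.$$
By the Leibniz rule, $J$ is a ring homomorphism. We regard $\SL_2(R)$ as an
algebraic group over $C$, with Lie algebra $\mathfrak{sl}_2(R)$. Let $\Gamma$ be
the Zariski closure of $J(G)$, so that $G=J^{-1}(\Gamma)$ by \eqref{jet}. Setting
$\varepsilon=0$ defines a morphism $\SL_2(R)\to\SL_2(C)$ with unipotent kernel. By
(C), any algebraic subgroup which maps onto $\SL_2(C)$ is therefore connected. This
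applies to $\Gamma$, whose image is an algebraic group containing $G$.

The space $\Lie\Gamma$ is stable under conjugation by $J(\gamma)$. This operator
multiplies the upper right, diagonal and lower left parts of $\mathfrak{sl}_2(R)$
by $J(\lambda)^2$, $1$ and $J(\lambda)^{-2}$. As $J(\lambda)-\lambda$ is nilpotent,
these three parts are its generalized eigenspaces, for the distinct eigenvalues
$\lambda^2$, $1$ and $\lambda^{-2}$. Hence there are $C$-subspaces $S,S_+,S_-$ of
$R$ such that
$$\Lie\Gamma=\left\{\begin{pmatrix}s&s_+\\s_-&-s\end{pmatrix}\ \middle|\
s\in S,\ s_\pm\in S_\pm\right\}.$$
Taking brackets gives $SS_\pm\subset S_\pm$ and $S_+S_-\subset S$. Since
$\Lie\Gamma$ maps onto $\mathfrak{sl}_2(C)$, there are units $u,v$ of $R$ with
$u\in S_+$ and $v\in S_-$. The inclusions
$$uS\subset S_+,\qquad vS_+\subset S,\qquad vS\subset S_-,\qquad uS_-\subset S$$
show that the three spaces have the same dimension. So $S_+=uS$ and $S_-=u^{-1}S$.
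Now $u\in S_+$ gives $1\in S$, and $SS_+\subset S_+$ gives $SS\subset S$. Thus $S$
is a $C$-subalgebra of $R$, and $\SL_2(S)$ is connected because it maps onto
$\SL_2(C)$. It follows that
$$\Gamma=\diag(u,1)\,\SL_2(S)\,\diag(u,1)^{-1},$$
since both sides are connected and have the same Lie algebra.

In particular, the upper right entries of the elements of $\Gamma$ lie in $uS=S_+$.
One of these entries is $J(1)=1$, so we may take $u=1$. Then $\Gamma=\SL_2(S)$, and
$G=\SL_2(F)$ for the ring $F=J^{-1}(S)$. The linear equations of $S$ in $R$ become
elements of $\cP_1$ defining $F$.
\end{proof}

By Lemma~\ref{ring}, we have $F=C^{\DD}$ with
$\DD=\{\partial\in\bD\mid\partial F=0\}$. It remains to read $\DD$ from $r$.

\begin{propo}\label{criterion}
A derivation $\partial\in\bD$ belongs to $\DD$ if and only if some $b\in K$
satisfies
\begin{equation}\label{third}
\tfrac12b'''=2rb'+r'b-\partial r.
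\end{equation}
\end{propo}

\begin{proof}
Let $(y_1,y_2)$ be a basis in which $G=\SL_2(F)$. Multiplying both vectors by the
same scalar, we may assume that $y_1y_2'-y_2y_1'=1$. If $y''=ry$ and $w''=rw+e$,
then $(yw)''=2ryw+2y'w'+ye$, and one more differentiation gives
\begin{equation}\label{prod}
(yw)'''-4r(yw)'-2r'yw=3y'e+ye'.
\end{equation}
With $e=0$, this shows that $y_1^2$, $y_1y_2$ and $y_2^2$ solve the homogeneous
equation attached to \eqref{third}. They are independent over $C$, because
$y_2/y_1\notin C$ and $C$ is algebraically closed. So they form a basis of its
solutions in $\cK$. Next, put
$$b_\partial=y_1\,\partial y_2-y_2\,\partial y_1.$$
Since $(\partial y_j)''=r\,\partial y_j+(\partial r)y_j$, formula \eqref{prod}
gives
$$b_\partial'''-4rb_\partial'-2r'b_\partial
=3(\partial r)(y_1'y_2-y_2'y_1)+(\partial r)(y_1y_2'-y_2y_1')=-2\,\partial r.$$
Thus $b_\partial$ is a solution of \eqref{third} in $\cK$.

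If $\partial\in\DD$, each $\s\in G$ acts on $(y_1,y_2)$ and on
$(\partial y_1,\partial y_2)$ by the same matrix, which has determinant $1$. So $G$
fixes $b_\partial$, and $b_\partial\in K$.

Conversely, let $b\in K$ solve \eqref{third}. Then
$b_\partial=b+c_1y_1^2+c_2y_1y_2+c_3y_2^2$ with $c_j\in C$. For $m\in F^*$ and
$\s=\diag(m,m^{-1})\in G$, we compute $\s b_\partial-b_\partial$ from both
expressions of $b_\partial$:
$$-2\,\frac{\partial m}{m}\,y_1y_2=c_1(m^2-1)y_1^2+c_3(m^{-2}-1)y_2^2.$$
By independence, $\partial m=0$. Hence $\partial\in\DD$.
\end{proof}

No integrability condition had to be checked, and all of them follow. Indeed, let
$U$ be the Wronskian matrix of $(y_1,y_2)$. For $\partial\in\DD$, the matrix
$B_\partial=(\partial U)U^{-1}$ is fixed by $G$, so it has entries in $K$, and $U$
solves all the systems $\partial Y=B_\partial Y$ at once.

\subsection{}
Fact (B), Propositions \ref{borel}--\ref{criterion} and \S\ref{finite} together
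prove the following theorem.

\begin{theo}\label{main}
Let $r\in K=C(z)$, and let $G\subset\SL_2(C)$ be the parameterized differential
Galois group of $y''=ry$. At least one of the following four cases occurs, and each
description holds whenever its case does.
\begin{enumerate}
\item There is a solution $g=e^{\int f}$ with $f\in K$. Then $gh$, where
$h=\int g^{-2}$, is a second solution, and $G$ is conjugate to
$$\left\{\begin{pmatrix}m&a\\0&m^{-1}\end{pmatrix}\ \middle|\
m\in M,\ a\in A\right\},$$
where $M=\{\s g/g\mid\s\in G\}$ and
$$A=\{a\in C\mid P(a)=0\text{ for all }P\in\cP_1\text{ with }
P(h)\in K\langle g\rangle\}.$$
If $g\in K$, then $M=\{1\}$ and $A$ is the $k$-span of the residues of $g^{-2}$.
\item There is a solution $g=e^{\int f}$ with $f$ of degree two over $K$. Then $G$
is conjugate to the group \eqref{dih}, where
$$M=\left\{m\in C^*\ \middle|\ \begin{array}{l}
P(\ell m)=0\text{ for all }P\in\cP_n\text{ with }P(\ell g)\in K(f),\\
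m^q=1\text{ for all }q\geq1\text{ with }g^q\in K(f)\end{array}\right\}.$$
Here $\ell g=(\partial_i\int f)_i$. The second condition is void unless $G$ is
finite.
\item The group $G$ is finite. Then it coincides with the unparameterized group
$H$.
\item No nonzero solution is Liouvillian. Then the derivations $\partial\in\bD$ for
which
$$\tfrac12b'''=2rb'+r'b-\partial r$$
has a solution $b\in K$ form a subspace $\DD$, and $G$ is conjugate to
$\SL_2(C^{\DD})$.
\end{enumerate}
\end{theo}

\begin{rem}\label{corr}
This is Theorem~2.10 of \cite{Dr}, with the formulas for $A$ in (1) and for $M$ in
(2) corrected. The printed formulas require an equivalence for each single element,
such as $P(h)\in K\langle g\rangle\Leftrightarrow P(a)=0$. This would exclude $0$
from $A$ whenever $h\notin K\langle g\rangle$. The valid equivalences concern
vanishing on the whole group, and are proved in Propositions \ref{borel}
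and~\ref{dihedral}. Moreover, the printed formula in (2) has $K$ in place of
$K(f)$, and Example~\ref{exdih} shows that $K(f)$ is needed. It also omits the
equations $m^q=1$, without which $M$ would always contain $k^*$.
\end{rem}

\begin{rem}
In \cite{Dr} the group is defined over $C$, as here, and is then written over the
field $\cM_D$ of meromorphic functions on a polydisc $D\subset\mathbb{C}^n$. This
uses Seidenberg's theorem \cite{Sei}: if $C_0\subset C_1$ are finitely generated
$\Delta$-extensions of $\mathbb{Q}$, then a $\Delta$-embedding of $C_0$ in $\cM_D$
extends to $C_1$, after $D$ is replaced by a smaller polydisc. The same translation
applies to Theorem~\ref{main}. One takes for $C_1$ a field containing the finitely
many coefficients of $r$, of the minimal polynomial of $f$, of the conjugating
matrix, of equations for the groups, and of a basis of $\DD$. The test in (4) gives
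the same answer over $C_1$, $C$ and $\cM_D$. Indeed, if $Q\in C_1[z]$ is the
denominator of $r$, a rational solution of \eqref{third} over an extension $E$ of
$C_1$ lies in $E\otimes_{C_1}C_1[z,1/Q]$, and \eqref{third} is linear in
$(b,\partial)$ and defined over $C_1$.
\end{rem}

\section{Examples}

The examples illustrate the cases (4), (1) and (2), in this order. In the last two
we take $n=1$, write $\partial_t$ for $\partial_1$, and fix $t\in C$ with
$\partial_tt=1$.

\begin{ex}[Polynomial potential of odd degree]
Let $r\in C[z]$ have odd degree $d$. There is no nonzero Liouvillian solution
(\cite{Kov}, \S2). A rational solution $b$ of \eqref{third} has no finite pole, so
it is a polynomial. If $b$ has degree $\nu$, then $2rb'+r'b-\frac12b'''$ has degree
$\nu+d-1$, which forces $\nu\leq1$. Therefore $G$ is conjugate to $\SL_2(C^{\DD})$,
with
$$\DD=\{\partial\in\bD\mid\partial r\in C\,r'+C\,(zr'+2r)\}.$$
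The generic monic polynomial gives Example~3.1 of \cite{Dr}.
\end{ex}

\begin{ex}
Let $r=t(t-1)/z^2$, $f=t/z$ and $g=z^t$. We may take $h=zg^{-2}/(1-2t)$. It lies in
$K\langle g\rangle$, so $A=0$. The last part of the proof of
Proposition~\ref{dihedral} applies here too, with $K(f)=K$, and it gives $M$. No
positive power of $g$ is rational. Since $(\ell g)'=1/z$, we have $P(\ell g)\in K$
exactly when $P(1)=0$. Hence
$$G=\{\diag(m,m^{-1})\mid\partial_t(\partial_tm/m)=0\}.$$
\end{ex}

\begin{ex}\label{exdih}
Let $r=t/z-3/(16z^2)$, as in Example~3.5 of \cite{Dr}. We may take
$$f=\frac1{4z}+\sqrt{t/z},\qquad g=z^{1/4}e^{2\sqrt{tz}},\qquad
\ell g=t^{-1/2}\sqrt z.$$
The field $K(f)=C(\sqrt z)$ contains $\ell g$, but no positive power of $g$. So
$M=k^*$, in agreement with the value found directly in \cite{Dr}. On the other
hand, $P(\ell g)=P(t^{-1/2})\sqrt z$ belongs to $K$ exactly when $P(t^{-1/2})=0$.
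With $K$ in place of $K(f)$, the formula for $M$ would thus admit
$m=e^{2\sqrt t}$, which is not in $k^*$.
\end{ex}

\begin{thebibliography}{VdPS}

\bibitem[Ar12]{Ar12} C.~E. Arreche, \emph{Computing the differential Galois group
of a one-parameter family of second order linear differential equations},
arXiv:1208.2226.

\bibitem[Ar14a]{Ar14a} C.~E. Arreche, \emph{Computation of the unipotent radical of
the differential Galois group for a parameterized second-order linear differential
equation}, Adv. Appl. Math. \textbf{57} (2014), 44--59.

\bibitem[Ar14b]{Ar14b} C.~E. Arreche, \emph{Computing the differential Galois group
of a parameterized second-order linear differential equation}, Proceedings of ISSAC
2014, 43--50.

\bibitem[BCD]{BCD} D.~Bl\'azquez Sanz, G.~Casale and J.~S. D\'iaz Arboleda,
\emph{Differential Galois theory and isomonodromic deformations}, SIGMA \textbf{15}
(2019), 055.

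\bibitem[Bu]{Bu} A.~Buium, \emph{Differential algebraic groups of finite
dimension}, Lecture Notes in Math. 1506, Springer, 1992.

\bibitem[C72]{C72} P.~J. Cassidy, \emph{Differential algebraic groups}, Amer. J.
Math. \textbf{94} (1972), 891--954.

\bibitem[C89]{C89} P.~J. Cassidy, \emph{The classification of the semisimple
differential algebraic groups and the linear semisimple differential algebraic Lie
algebras}, J. Algebra \textbf{121} (1989), 169--238.

\bibitem[CS]{CS} P.~J. Cassidy and M.~F. Singer, \emph{Galois theory of
parameterized differential equations and linear differential algebraic groups},
IRMA Lect. Math. Theor. Phys. 9, Eur. Math. Soc., 2007, 113--155.

\bibitem[CLM]{CLM} A.~Conti, J.~Lang and A.~Medvedovsky, \emph{Big images of
two-dimensional pseudorepresentations}, arXiv:1904.10519.

\bibitem[Dr]{Dr} T.~Dreyfus, \emph{Computing the Galois group of some parameterized
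linear differential equation of order two}, Proc. Amer. Math. Soc. \textbf{142}
(2014), 1193--1207; arXiv:1110.1053. We refer to the version dated September 13,
2013.

\bibitem[GO]{GO} S.~Gorchinskiy and A.~Ovchinnikov, \emph{Isomonodromic
differential equations and differential categories}, J. Math. Pures Appl.
\textbf{102} (2014), 48--78.

\bibitem[Hu]{Hu} J.~E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in
Math. 21, Springer, 1975.

\bibitem[Kol73]{Kol73} E.~R. Kolchin, \emph{Differential algebra and algebraic
groups}, Academic Press, 1973.

\bibitem[Kol85]{Kol85} E.~R. Kolchin, \emph{Differential algebraic groups},
Academic Press, 1985.

\bibitem[Kov]{Kov} J.~J. Kovacic, \emph{An algorithm for solving second order
linear homogeneous differential equations}, J. Symbolic Comput. \textbf{2} (1986),
3--43.

\bibitem[Pi]{Pi} R.~Pink, \emph{Classification of pro-$p$ subgroups of $\SL_2$ over
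a $p$-adic ring, where $p$ is an odd prime}, Compositio Math. \textbf{88} (1993),
251--264.

\bibitem[Sei]{Sei} A.~Seidenberg, \emph{Abstract differential algebra and the
analytic case}, I and II, Proc. Amer. Math. Soc. \textbf{9} (1958), 159--164, and
\textbf{23} (1969), 689--691.

\bibitem[Sit]{Sit} W.~Y. Sit, \emph{Differential algebraic subgroups of $\SL(2)$
and strong normality in simple extensions}, Amer. J. Math. \textbf{97} (1975),
627--698.

\bibitem[VdPS]{VdPS} M.~van der Put and M.~F. Singer, \emph{Galois theory of linear
differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\end{thebibliography}
\end{document}
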